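# Quadruple points of regular homotopies in all orientable 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a homological formula for the number mod 2 of quadruple points of any closed generic regular homotopy of any closed surface in any orientable 3-manifold. We use it to determine all 3-manifolds in which this number is always even, a property Nowik proved for $\mathbb R^3$. We also decide, for every embedded closed orientable surface in every orientable 3-manifold, whether the number is always even in its regular homotopy class. Nowik proved that it is when the 3-manifold is irreducible with $\pi_3=0$.

## 1. Introduction

Throughout, $M$ is a smooth connected 3-manifold without boundary, not necessarily compact. The closed surface $F$ may be non-orientable or disconnected, and its components are denoted $F_i$. Homology and cohomology have $\mathbb Z/2$ coefficients unless others are shown.

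A *loop* is a closed generic regular homotopy $h_t:F\to M$, $t\in S^1$, regarded as a map $h:F\times S^1\to M$. By genericity, $f=h_0$ and the track
$$g:F\times S^1\to W=M\times S^1,\qquad g(p,t)=(h_t(p),t),$$
are self-transverse immersions. Let $q(h)\in\mathbb Z/2$ be the number of quadruple points. Counting quadruple points along paths defines a $\mathbb Z/2$-valued invariant of the generic immersions in a regular homotopy class exactly when $q$ vanishes on all loops in that class.

### Previous results

Max and Banchoff [MB] proved that $q=0$ for loops of spheres in $\mathbb R^3$. Goryunov [Go] asked about other surfaces. Nowik [N1] proved the following.

* **(N1)** $q=0$ for every loop of every closed surface in $\mathbb R^3$.
* **(N2)** $q=0$ if $M$ is orientable and irreducible with $\pi_3M=0$, $F$ is orientable, and the loop lies in the regular homotopy class of an embedding.

He also proved vanishing for loops fixing a disc in each component when $\pi_2M=\pi_3M=0$. His examples with $q=1$ include loops based at embedded spheres in $S^3$, $\mathbb RP^3$, $L(3,1)$ and every non-orientable 3-manifold [N1, §4].

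Later work [N2, N3, N4] studies the resulting invariant, and finite order invariants in general, for surfaces in $\mathbb R^3$. Quadruple points of 3-manifolds immersed in $\mathbb R^4$ were studied by Freedman [Fr]. Their number is congruent mod 2 to the Euler characteristic of the double surface ([AE]; see also [N4]). To my knowledge, the results of [N1] have remained the best ones for general $M$.

### New results

The *double surface* of a loop is $\Delta=\tilde\Delta/\tau$, where
$$\tilde\Delta=\{(p,p',t):p\ne p',\ h_t(p)=h_t(p')\}$$
and $\tau$ exchanges $p$ and $p'$. It is a closed surface with a natural immersion $j:\Delta\to W$. Write
$$j_*[\Delta]=x\times[\mathrm{pt}]+c\times[S^1],\qquad x\in H_2(M),\quad c\in H_1(M).$$
Thus $x$ is the class swept out by the double curves, and $c$ is the class of the double curves of $f$. The class $c$ depends only on the regular homotopy class of $f$, and it vanishes in the class of an embedding. We also use the following notation.

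* $a=f_*[F]\in H_2(M)$.
* $\gamma_i\in H_1(M)$ is the class traced by a point of $F_i$.
* $d\in\mathbb Z/2$ is the mod 2 degree of $h$, with $d=0$ if $M$ is not closed.
* $b=\dim H_1(M)$ if $M$ is closed, and $b=0$ otherwise.

Dots denote mod 2 intersection numbers, and $x^3=x\cdot x\cdot x$.

**Theorem A.** *For every orientable $M$, every closed surface $F$ and every loop $h$,*
$$q(h)=d\,(1+b)+x\cdot c+x^3+\sum_i\chi(F_i)\,(d+a\cdot\gamma_i)\pmod 2 .$$

In $\mathbb R^3$ all terms vanish, which gives a new proof of (N1). The optimal form of (N1) is the following.

**Theorem B.** *A 3-manifold $M$ has $q(h)=0$ for every loop of every closed surface if and only if*

1. *$M$ is orientable;*
2. *every closed connected surface embedded in $M$ separates $M$; and*
3. *$M$ is neither $S^3$ nor a connected sum of one or more lens spaces with fundamental groups of odd order.*

For example, the Poincaré sphere satisfies these conditions, although its $\pi_3$ is nonzero.

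For orientable surfaces the class $x$ can be eliminated under a hypothesis on $c$. For closed oriented $M$, let $\mathrm{lk}$ be the torsion linking form, and let $r$ be the number of cyclic summands of the 2-primary torsion of $H_1(M;\mathbb Z)$.

**Theorem C.** *Let $M$ and $F$ be oriented, and suppose that $c$ is the reduction of a torsion class $\tilde c\in H_1(M;\mathbb Z)$. If $M$ is not closed, then $q(h)=0$. If $M$ is closed and $h$ has degree $n\in\mathbb Z$, then $n$ annihilates the torsion of $H_1(M;\mathbb Z)$, and*
$$q(h)=\begin{cases}1+b,& n\text{ odd},\\[2pt] \frac n2\,r+n\,\mathrm{lk}(\tilde c,\tilde c),& n\text{ even}.\end{cases}$$

For even $n$, the product $n\,\mathrm{lk}(\tilde c,\tilde c)$ is an integer defined mod $n$, so its parity is defined. The hypothesis holds with $\tilde c=0$ in the class of an embedding. It holds in every regular homotopy class if $M$ is a rational homology sphere.

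Call $M$ *exceptional* if
$$M\cong \#_k(S^2\times S^1)\ \#\ L_1\#\cdots\# L_m\qquad(k,m\ge0),$$
where the $L_j$ are lens spaces, no order $|\pi_1L_j|$ is divisible by 4, and either $r$ is odd, or $r=0$ and $k$ is even. Here $r$ is the number of even orders $|\pi_1L_j|$. In particular $S^3$ is exceptional.

**Theorem D.** *Let $f:F\to M$ be an embedding, with $F$ and $M$ orientable. Put $\Gamma_i=f_*\pi_1F_i\subset\pi_1M$. The regular homotopy class of $f$ contains a loop with $q=1$ if and only if $M$ is exceptional and, for some $i$, one of the following holds:*

* *$\Gamma_i$ has finite odd index;*
* *$r$ is odd, the index of $\Gamma_i$ is twice an odd number, and $\Gamma_i$ has no element of order 2.*

A Heegaard surface gives index 1. Together with Nowik's example in non-orientable manifolds, this yields the optimal form of (N2).

**Corollary.** *In a 3-manifold $M$, the number $q$ vanishes on the regular homotopy classes of all embedded closed orientable surfaces if and only if $M$ is orientable and not exceptional.*

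So the conclusion of (N2) holds in every non-compact orientable manifold, in every closed orientable manifold with an aspherical summand, and in $S^2\times S^1$, $\mathbb RP^3\#\mathbb RP^3$ and $L(4,1)$. It fails in $\#_2(S^2\times S^1)$.

The proofs of Theorems A and C are independent of [MB] and [N1]. Theorems B and D use geometrization. Theorem B also uses Nowik's non-orientable example, and Theorem D uses (N2) for closed aspherical manifolds. We do not give a formula for $q$ in non-orientable $M$.

## 2. Proof of Theorem A

If $M$ is not closed, choose a compact connected codimension 0 submanifold containing the image of $h$ in its interior, and replace $M$ by its double. The degree is still 0, and the other terms are unchanged. So we assume that $M$ is closed.

Fix a trivialization of $TM$, and hence of $TW$. For nearby points $y,y'$ of $M$ or $W$, use a metric and the trivialization to define
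$$y\ominus y'=\tfrac12\big(\exp_{y'}^{-1}y-\exp_y^{-1}y'\big)\in\mathbb R^3\text{ or }\mathbb R^4 .$$
This is antisymmetric and vanishes only on the diagonal, where its derivative is $(v,v')\mapsto v-v'$.

All exchange involutions are called $\tau$. On a quotient by a free involution, $\lambda$ denotes the associated line bundle, $\ell=w_1(\lambda)$, and $\operatorname{tr}$ is the cohomology transfer. Antisymmetric maps to $\mathbb R^m$ are sections of $\lambda\otimes\mathbb R^m$. The transfer commutes with $Sq^1$, and $\ell\cdot\operatorname{tr}(\cdot)=0$.

Theorem A is the sum of Propositions 1, 2 and 3 below.

### 2.1. Quadruple points and the double surface

We use the generalized Whitney congruence ([KS, Proposition 1]; see also [Ya]). Let $\varphi:S\to W$ be a self-transverse immersion of a closed surface in a closed oriented 4-manifold, with normal Euler number $e(\varphi)$ and with $\#\varphi$ double points. Then
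$$e(\varphi)+2\,\#\varphi+2\chi(S)\pmod 4\tag{1}$$
depends only on $\varphi_*[S]\in H_2(W)$. It is the Pontryagin square of the dual class.

**Proposition 1.** $q(h)=\chi(\Delta)+x\cdot c+x^3 \pmod 2$.

*Proof.* Let $j'$ be a small self-transverse perturbation of $j$. We first show that $\#j'\equiv q(h)\pmod 2$.

Regard points of $\Delta$ as two-element subsets of fibres of $g$. For $u\in F\times S^1$, let $T_u$ be the tangent hyperplane of the corresponding sheet and $\nu_u$ its normal line. Consider the 4-manifold of unordered pairs $\{\xi,\eta\}$ of distinct points of $\Delta$ with nearby images. On it, $j\xi\ominus j\eta$ is a section of $\lambda\otimes\mathbb R^4$ with compact zero set. The double points of $j'$ are the zeros of a small transverse perturbation of this section, and they lie near that set. The zero set has two parts.

The zeros with $\xi\cap\eta=\emptyset$ are transverse. There are three of them for each quadruple point.

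The other zeros have the form $\{\{u,v\},\{u,w\}\}$. They form a threefold cover $Z$ of the closed 1-manifold $\Theta$ of unordered triples $\{u,v,w\}$ with a common image. Along $Z$, the derivative of the section is the difference map
$$(T_u\cap T_v)\oplus(T_u\cap T_w)\to TW .$$
Its kernel is $TZ$ and its image is $T_u$. So $Z$ is a clean zero set with cokernel bundle $\nu_u\otimes\lambda$. By the excess intersection formula it contributes $w_1(\nu_u)[Z]+\ell[Z]$ zeros mod 2.

Around a circle of $\Theta$, the monodromy of the normal bundle $\nu_u\oplus\nu_v\oplus\nu_w$ is a signed permutation matrix. Its determinant is $+1$, because $W$ and the circle are orientable. Over this circle, $w_1(\nu_u)[Z]$ is the parity of the number of minus signs. Given $u$, an ordering of $\{v,w\}$ is the same as a cyclic ordering of $\{u,v,w\}$. Hence $\ell[Z]$ is three times the parity of the permutation. The two contributions cancel, so $\#j'\equiv 3q(h)\equiv q(h)$.

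The normal bundle of $j$ has finite structure group. It is therefore trivial on a finite cover of $\Delta$, and $e(j')=e(j)=0$.

Represent $x$ by an embedded surface $S\subset M$, and $c$ by a link $K$ transverse to $S$. The immersed surface $(S\times\mathrm{pt})\sqcup(K\times S^1)$ represents $j_*[\Delta]$. It has a nowhere zero normal field, its Euler characteristic is $\chi(S)$, and it has $x\cdot c$ double points mod 2. By (1),
$$q(h)+\chi(\Delta)\equiv x\cdot c+\chi(S)\pmod 2 .$$
Finally $\chi(S)\equiv w_1(S)^2[S]=w_1(\nu_S)^2[S]=x^3$, where $\nu_S$ is the normal bundle of $S$ in the orientable manifold $M$. ∎

### 2.2. The Euler characteristic of the double surface

**Proposition 2.** $\chi(\Delta)=\ell^2[\Delta]+\sum_i\chi(F_i)(d+a\cdot\gamma_i)\pmod 2$.

*Proof.* The normal line bundle of $g$ has Stiefel–Whitney class $w_1(F)$. Let $w\in H^1(\tilde\Delta)$ be the pullback of $w_1(F)$ by the first projection $\tilde\Delta\to F$. The normal bundle of $j$ is the direct image of the line bundle with class $w$, so $w_1(\Delta)=\ell+\operatorname{tr}w$. Since $(\operatorname{tr}w)^2=\operatorname{tr}(w^2)$,
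$$\chi(\Delta)\equiv\ell^2[\Delta]+w^2[\tilde\Delta]=\ell^2[\Delta]+\sum_i\chi(F_i)\,d_i,$$
where $d_i$ is the mod 2 degree of the first projection over $F_i$.

Choose a regular value $p\in F_i$ of this projection. The curve $g(\{p\}\times S^1)$ crosses the other sheets of $g$ transversally, $d_i$ times mod 2. The normal bundle of $g$ is trivial along this curve, so we can push it off its own sheet. Hence
$$d_i=\big(\gamma_i\times[\mathrm{pt}]+[\mathrm{pt}]\times[S^1]\big)\cdot\big(a\times[S^1]+d\,[M]\times[\mathrm{pt}]\big)=a\cdot\gamma_i+d,$$
the second factor being $g_*[F\times S^1]$. ∎

### 2.3. The degree term

**Proposition 3.** $\ell^2[\Delta]=d\,(1+b)$.

*Proof.* Let $\mathrm{diag}\subset M\times M$ be the diagonal, $C$ its complement, and $\bar C=C/\tau$. Consider the equivariant map
$$G:F\times F\times S^1\to M\times M,\qquad G(p,p',t)=(h_t(p),h_t(p')).$$
Choose a smooth antisymmetric map $s:M\times M\to\mathbb R^3$ equal to $\ominus$ near the diagonal. After a generic antisymmetric perturbation away from the diagonal, 0 is a regular value of both $s|_C$ and $sG|_{G^{-1}(C)}$. Then
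$$s^{-1}(0)=\mathrm{diag}\sqcup\tilde Y,$$
where $\tilde Y\subset C$ is a closed 3-manifold. On $\{p\neq p'\}$ the map $sG$ has regular zero set $\tilde\Delta\sqcup\tilde E$, where $\tilde E=G^{-1}(\tilde Y)$ is a closed surface. Put $Y=\tilde Y/\tau$ and $E=\tilde E/\tau$. We prove in turn that
$$\ell^2[\Delta]=\ell^2[E],\qquad \ell^2[E]=d\,\ell^3[Y],\qquad \ell^3[Y]=1+b .$$

**Step 1: $\ell^2[\Delta]=\ell^2[E]$.** Remove a thin invariant open tubular neighbourhood of the diagonal from $F\times F$, and call the quotient by $\tau$ of what remains $B$. Put $V=B\times S^1$. The points of $\partial V$ are pairs $(\pm v,t)$, with $v$ a unit tangent vector of $F$.

Let $A_t:TF\to\mathbb R^3$ be $dh_t$ followed by the trivialization. On $\partial V$, the section $sG$ of $\lambda\otimes\mathbb R^3$ is homotopic through nowhere zero sections to $\sigma(v,t)=A_tv$. Hence
$$\ell^2[\Delta]+\ell^2[E]=\big(\ell^2e(\sigma)\big)[V,\partial V],$$
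where $e(\sigma)\in H^3(V,\partial V)$ is the relative mod 2 Euler class.

Compare $\sigma$ with $\sigma_0(v,t)=A_0v$. The class $\ell^2e(\sigma_0)$ is pulled back from $H^5(B,\partial B)=0$. Also $e(\sigma)+e(\sigma_0)$ is the coboundary of the primary difference class $\kappa\in H^2(\partial V)$ of the two sections. So it suffices to prove that $\ell^2\kappa=0$.

Define $R:F\times S^1\to GL_3^+(\mathbb R)$ by requiring, for a basis $e_1,e_2$ of $T_pF$, that
$$R(p,t)A_0e_i=A_te_i,\qquad R(p,t)(A_0e_1\times A_0e_2)=A_te_1\times A_te_2 .$$
This does not depend on the basis. Consider the map
$$\partial V\to GL_3^+(\mathbb R)\times\mathbb RP^2,\qquad(\pm v,t)\mapsto\big(R(p,t),[A_0v]\big)\quad(v\in T_pF).$$
Up to positive scalars, $\sigma$ and $\sigma_0$ are the pullbacks of the sections $(R,u)\mapsto Ru$ and $(R,u)\mapsto u$, where $u\in S^2$. So $\kappa$ is pulled back from a linear combination of $\rho^2$, $\rho\ell$ and $\ell^2$, where $\rho$ generates $H^1(GL_3^+(\mathbb R))$.

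Since $\ell^3=0$ on $\mathbb RP^2$, the class $\ell^2\kappa$ is a multiple of $\ell^2(R^*\rho)^2$. But $R(p,0)=I$. So on each $F_i\times S^1$ the class $R^*\rho$ comes from $S^1$, and its square is zero.

**Step 2: $\ell^2[E]=d\,\ell^3[Y]$.** The map $G^{-1}(C)/\tau\to\bar C$ is a proper map from a 5-manifold to a 6-manifold. Let $\omega\in H^1(\bar C)$ be its Poincaré dual. The map is transverse to $Y$, so $\ell^2[E]=(\ell^2\omega)[Y]$.

The dual of $G_*[F\times F\times S^1]$ in $H^1(M\times M)$ is $\tau$-invariant. It therefore equals $\alpha\times1+1\times\alpha$ for some $\alpha\in H^1(M)$. Its restriction to $C$ is the pullback of $\omega$. The kernel of $H^1(\bar C)\to H^1(C)$ is $\{0,\ell\}$, so
$$\omega=\operatorname{tr}(\alpha\times1)+\varepsilon\ell\quad\text{for some }\varepsilon\in\mathbb Z/2 .$$
Thus $\ell^2\omega=\varepsilon\ell^3$, and it remains to show that $\varepsilon=d$.

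Choose a regular value of $h$ outside the image of $\Delta$ in $M$. Its preimages have distinct $S^1$-coordinates, and their number $m$ is congruent to $d$. Over a small ball $O$ about this point, $h$ has $m$ local inverses. Their $S^1$-coordinates are submersions $t_1,\dots,t_m$ from $O$ to pairwise disjoint short arcs.

Over $O\times O$, the map $G$ is therefore the disjoint union of the inclusions of the hypersurfaces $\{t_k(y)=t_k(y')\}$. In the space $\bar C_O$ of unordered pairs of distinct points of $O$, each hypersurface gives the regular zero set of a section of $\lambda$. So $\omega$ restricts to $m\ell$ on $\bar C_O$. Since $\alpha|_O=0$ and $\ell\ne0$ on $\bar C_O$, we get $\varepsilon=d$.

**Step 3: $\ell^3[Y]=1+b$.** Following Haefliger's approach to multiple points [Hf], we use the Borel equivariant cohomology $H^*_\tau(M\times M)$. By Steenrod's computation of this ring (see [Hm, §8.3]), every class of degree 3 has the form
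$$\operatorname{tr}\theta+\ell^3P(u_0)+\ell P(u_1),\qquad \theta\in H^3(M\times M),\quad u_i\in H^i(M).$$
Here $P$ is the external square, with $P(0)=0$ and $P(1)=1$. The restriction of this class to $H^*_\tau(\mathrm{diag})=H^*(M)[\ell]$ is $\ell^3u_0+\ell^2u_1+\ell u_1^2$.

Let $U$ be the equivariant class dual to the diagonal. It restricts on the diagonal to $w_3(TM\otimes\lambda)=\ell^3$. Hence
$$U=\operatorname{tr}\theta+\ell^3$$
for some $\theta$. The class $U$ vanishes on $C$. Also $[\tilde Y]=[\mathrm{diag}]$ in $H_3(M\times M)$, because their union is a regular zero set of a map to $\mathbb R^3$. Therefore
$$\ell^3[Y]=(\operatorname{tr}\theta)[Y]=\theta[\tilde Y]=\theta[\mathrm{diag}].$$

Forgetting the involution in the formula for $U$ gives $\theta+\tau^*\theta=\sum e\times e^\vee$. Here $e$ runs over a homogeneous basis of $H^*(M)$ and $e^\vee$ over the dual basis. In terms of Künneth components,
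$$\theta[\mathrm{diag}]=\big(\theta_{03}+\tau^*\theta_{30}+\theta_{12}+\tau^*\theta_{21}\big)[\mathrm{diag}]=\sum_{\deg e\le1}(e\smile e^\vee)[M]=1+b .$$
This proves Proposition 3, and with it Theorem A. ∎

## 3. Proof of Theorem C

If $M$ is not closed, double a compact submanifold as in §2, chosen large enough that the hypothesis on $c$ holds in it. This reduces us to the closed case with $n=0$.

So let $M$ be closed, and put $N=F\times S^1$. The group $H^2(N;\mathbb Z)$ is torsion free, so $h^*u=0$ for every torsion class $u\in H^2(M;\mathbb Z)$. Since $h_*(h^*u\frown[N])=n\,u\frown[M]$, the integer $n$ annihilates the torsion of $H_1(M;\mathbb Z)$.

**Lemma 4.** *If $n$ is even and $y\in H_1(M;\mathbb Z)$ is torsion, then $x\cdot y\equiv n\,\mathrm{lk}(y,y)\pmod 2$.*

*Proof.* Represent $y$ by a framed oriented knot $K$ with push-off $K'$. Take $K$ transverse to $h$ and to $\Delta\to M$, and disjoint from the image of the triple curves. Then $J=h^{-1}(K)$ is a framed oriented link in $N$, with push-off $J'=h^{-1}(K')$. The map $g$ immerses $J$ in the torus $T=K\times S^1\subset W$. Its double points are transverse, and their number is $x\cdot y$ mod 2.

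Fix a spin structure on $W$. It induces spin structures on the cooriented hypersurface $N$ and on the framed torus $T$. The framing of $J$ in $N$ and the coorientation of $J$ in $T$ then give the same class $[J]\in\Omega_1^{\mathrm{Spin}}=\mathbb Z/2$. Indeed, both come from the normal framing of $J$ in $W$ formed by the framing of $K$ and the coorientation of $N$. We compute $[J]$ in two ways.

*In $N$.* The link $J$ is dual to the pullback of a torsion class, so it bounds a Seifert surface $\Sigma$. For the Seifert framing, both the spin bordism class and the self-linking number vanish. Each twist of the framing changes both by one. Hence $[J]\equiv\Sigma\cdot J'\pmod 2$. The chain $h(\Sigma)$ has boundary $nK$, so
$$\Sigma\cdot J'=h(\Sigma)\cdot K'=n\,\mathrm{lk}_{\mathbb Q}(K,K').$$
The rational linking number $\mathrm{lk}_{\mathbb Q}(K,K')$ represents $\mathrm{lk}(y,y)$.

*In $T$.* The homology class of $g(J)$ is $n[K]+m[S^1]$. Here $m=\pm f_*[F]\cdot y=0$, since $y$ is torsion. So this class vanishes mod 2.

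As in Johnson [Jo], regard the spin structure as a mod 2 cohomology class on the unit tangent bundle of $T$. The spin bordism class of an immersed curve is its number of components plus the value of this class on its tangent lift. An oriented smoothing of a crossing preserves the homology class of the tangent lift and changes the number of components by one. After all crossings of $g(J)$ are smoothed, the curve is embedded and null-homologous mod 2. It bounds a subsurface of $T$, so it is a spin boundary. Hence $[J]$ is the number of crossings mod 2, which is $x\cdot y$. ∎

Since every $\chi(F_i)$ is even, Theorem A reads
$$q(h)=n(1+b)+x\cdot c+x^3 .$$
Let $\xi\in H^1(M)$ be dual to $x$, and let $z\in H_1(M;\mathbb Z)$ be dual to the integral Bockstein of $\xi$. This Bockstein reduces mod 2 to $\xi^2$. Together with the definition of the linking form, this gives
$$2z=0,\qquad x^3=x\cdot z,\qquad \mathrm{lk}(z,y)=\tfrac12\,(x\cdot y)\in\mathbb Q/\mathbb Z\quad\text{for all torsion }y.\tag{2}$$

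If $n$ is odd, the torsion subgroup has odd order. Then $c=0$ and $z=0$, so $q(h)=1+b$.

If $n$ is even, Lemma 4 gives $x\cdot c=n\,\mathrm{lk}(\tilde c,\tilde c)$ and $x^3=n\,\mathrm{lk}(z,z)$. When $4\mid n$, the last number is even, because $2z=0$.

When $n\equiv2\pmod4$, the 2-primary torsion is $(\mathbb Z/2)^r$. On it, $\beta=2\,\mathrm{lk}$ is a nondegenerate symmetric $\mathbb Z/2$-valued form. By Lemma 4 and (2),
$$\beta(y,y)=x\cdot y=\beta(z,y)\quad\text{for all }y\in(\mathbb Z/2)^r .$$
If $\beta$ is alternating, then $z=0$ and $r$ is even. Otherwise $\beta$ has an orthonormal basis, and $z$ is the sum of its elements. In both cases $x^3=\beta(z,z)\equiv r$.

So $x^3\equiv\frac n2r$ for all even $n$, which proves Theorem C. ∎

## 4. Degrees of maps $F\times S^1\to M$

Kotschick and Neofytidis [KN] determined which 3-manifolds admit a map of nonzero degree from a product. We use the same starting point, the central element given by the circle factor, but we need to know which degrees occur.

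In this section $M$ is closed and oriented, $\pi=\pi_1M$, and $\iota:M\to B\pi$ is the classifying map. We use the following standard consequences of the prime decomposition and geometrization [AFW].

* $M$ is a connected sum of aspherical manifolds, copies of $S^2\times S^1$, and spherical manifolds $S^3/\Pi_j$ with $\Pi_j\subset SO(4)$. If $4\nmid|\Pi_j|$, then $\Pi_j$ is cyclic.
* $H_3(\pi;\mathbb Z)$ is the direct sum of one $\mathbb Z$ for each aspherical summand and the groups $\mathbb Z/|\Pi_j|$. The class $\iota_*[M]$ projects to a generator of each.
* There is no aspherical summand exactly when $\pi$ is virtually free. In that case $H_2(\pi;\mathbb Z)=0$.

For a finitely generated virtually free group $\Gamma$, let $\mu(\Gamma)$ be the least common multiple of the orders of its finite subgroups. If $\pi$ is virtually free, then $\mu(\pi)=\operatorname{lcm}|\Pi_j|$. This is both the exponent of $H_3(\pi;\mathbb Z)$ and the order of $\iota_*[M]$. For $\Gamma\subset\pi$ of finite index, with corresponding cover $M_\Gamma$, put
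$$D(\Gamma)=[\pi:\Gamma]\,\mu(\Gamma).$$
Pushing $[M_\Gamma]$ forward through $H_3(\Gamma;\mathbb Z)\to H_3(\pi;\mathbb Z)$ shows that $\mu(\pi)$ divides $D(\Gamma)$.

In Lemmas 5 and 6, $F$ is connected and $h:F\times S^1\to M$ is any map. The coefficient ring $\Bbbk$ is $\mathbb Z/2$, or $\mathbb Z$ with $F$ oriented. Let $\Lambda=h_*\pi_1(F\times S^1)$, and let $\gamma\in\Lambda$ be the class of the circle factor. It is central in $\Lambda$.

**Lemma 5.** *Suppose that $\gamma=1$, or that $\gamma$ is central in $\pi$ and $H_2(\pi;\Bbbk)=0$. Then $\deg(h)\,\iota_*[M]=0$ in $H_3(\pi;\Bbbk)$.*

*Proof.* If $\gamma=1$, then $\iota h$ factors up to homotopy through $F$. If $\gamma$ is central, it factors as
$$F\times S^1\xrightarrow{\ \iota h_0\times \mathrm{id}\ }B\pi\times S^1\to B\pi,$$
where the second map is induced by $(u,k)\mapsto u\gamma^k$. The first map kills the fundamental class when $H_2(\pi;\Bbbk)=0$. ∎

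**Lemma 6.** *If $\deg h\ne0$ in $\Bbbk$, then $\Lambda$ has finite index, and the index is odd when $\Bbbk=\mathbb Z/2$. If also $\gamma\ne1$, then $M$ is aspherical, spherical, $S^2\times S^1$ or $\mathbb RP^3\#\mathbb RP^3$.*

*Proof.* The first statement follows by lifting $h$ to $M_\Lambda$. In a nontrivial free product, the centralizer of a nontrivial element is infinite cyclic or lies in a conjugate of a factor. The factors have infinite index. So if $\gamma\neq1$ and $M$ is not prime, then $\pi$ is a virtually cyclic nontrivial free product. Thus $\pi=\mathbb Z/2*\mathbb Z/2$ and $M=\mathbb RP^3\#\mathbb RP^3$. ∎

**Lemma 7.** *Suppose that $\pi$ is virtually free. Let $f:F\to M$ be an immersion of a connected oriented surface such that $\Gamma=f_*\pi_1F$ has finite index. Then there is a closed regular homotopy based at $f$ of degree $\pm D(\Gamma)$.*

*Proof.* Lifting to $M_\Gamma$, we may assume that $\Gamma=\pi$. Put $\mu=\mu(\pi)$. Let $M_0$ be the complement of a small open ball away from $f(F)$, and let $\sigma\in\pi_2M_0$ be its boundary sphere. The spectral sequence of the universal cover gives an exact sequence
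$$H_3(\pi;\mathbb Z)\to(\pi_2M_0)_\pi\to H_2(M_0;\mathbb Z),$$
where the subscript denotes coinvariants. The sphere $\sigma$ is null-homologous in $M_0$, so $\mu\sigma=0$ in $(\pi_2M_0)_\pi$.

Change $f$ on a disc by adding $\mu\sigma$, obtaining a map $f':F\to M_0$. The difference class of $f$ and $f'$ is $\mu\sigma$ in
$$H^2(F;f^*\pi_2M_0)\cong(\pi_2M_0)_\pi .$$
This isomorphism uses Poincaré duality and the surjectivity of $f_*$ on $\pi_1$. The class vanishes, so $f$ is homotopic to $f'$ within $M_0$. Now return from $f'$ to $f$ by contracting the $\mu$ added spheres across the ball. Counting preimages of the centre of the ball shows that the resulting closed homotopy has degree $\pm\mu$.

Since $TM$ is trivial, a bundle monomorphism $TF\to TM$ is a pair consisting of a map $F\to M$ and a fibrewise injective linear map $TF\to\mathbb R^3$. Keeping the second entry constant lifts our closed homotopy to a loop of monomorphisms based at $df$. By the Smale–Hirsch theorem [Hi], the differential is a weak homotopy equivalence from immersions to monomorphisms. So the closed homotopy can be deformed to a closed regular homotopy based at $f$. ∎

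**Lemma 8.** *Suppose that $H_1(M)=0$ and that some map $h:F\times S^1\to M$ has nonzero mod 2 degree, where $F$ is any closed surface. Then $M$ is $S^3$ or a connected sum of lens spaces of odd order.*

*Proof.* We may assume that $F$ is connected. The group $H_2(\pi)$ is a quotient of $H_2(M)=0$. It suffices to arrange that $\gamma$ is central in $\pi$. For then Lemma 5 gives $\iota_*[M]=0$ mod 2, so there is no aspherical summand and every $|\Pi_j|$ is odd. There is no summand $S^2\times S^1$ because $H_1(M)=0$.

Assume that $\gamma\ne1$. By Lemma 6, $M$ is spherical or aspherical. Note that $\pi$ has no subgroup of index 2.

*Spherical case.* Precompose $h$ with a self-map of $S^1$ of odd degree so that the order of $\gamma$ becomes a power of 2. Suppose that still $\gamma\neq1$. Since $\Lambda$ has odd index and $\gamma$ is central in $\Lambda$, the element $\gamma$ lies in the centre of a Sylow 2-subgroup of $\pi$.

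This subgroup acts freely on $S^3$, so it is cyclic or generalized quaternion. If it were cyclic, the sign of the regular permutation representation would map $\pi$ onto $\mathbb Z/2$. So it is generalized quaternion, and $\gamma$ has order 2. The only free orthogonal involution of $S^3$ is $-I$, which is central.

*Aspherical case.* The group $\Lambda$ is torsion free with nontrivial centre, so $M_\Lambda$ is Seifert fibred [CJ, Ga]. A closed orientable irreducible manifold with infinite fundamental group that is finitely covered by a Seifert manifold is itself Seifert fibred [Sc]. So $M$ is Seifert fibred.

The regular fibre generates an infinite cyclic normal subgroup $\langle\phi\rangle$. It is central, since $\pi$ has no subgroup of index 2. The quotient $\pi/\langle\phi\rangle$ is a cocompact discrete group of isometries of the hyperbolic or Euclidean plane, and the image $\bar\gamma$ of $\gamma$ centralizes a subgroup of finite index.

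In the hyperbolic case this forces $\bar\gamma=1$. In the Euclidean case it forces $\bar\gamma$ to be a translation. If this translation were nontrivial, then $\phi$, $\gamma$ and an element of $\Lambda$ mapping to an independent translation would generate a subgroup $\mathbb Z^3$ of finite index. Then $M$ would be flat. But five of the six closed orientable flat 3-manifolds have positive first Betti number, and the sixth has integral first homology $(\mathbb Z/4)^2$. This contradicts $H_1(M)=0$. So $\gamma\in\langle\phi\rangle$, and $\gamma$ is central. ∎

## 5. The classification theorems

### Proof of Theorem B

*Sufficiency.* Every class in $H_2(M)$ is represented by an embedded closed surface. So condition 2 says that the intersection pairing $H_2(M)\times H_1(M)\to\mathbb Z/2$ is zero. Under conditions 1 and 2, Theorem A therefore becomes
$$q(h)=d\,\big(1+b+\chi(F)\big).\tag{3}$$
If $M$ is not closed, then $d=0$. If $M$ is closed, Poincaré duality gives $H_1(M)=0$, and then $d=0$ by condition 3 and Lemma 8.

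*Necessity.* If $M$ is non-orientable, carry a small sphere around an orientation-reversing loop and then evert it. This gives $q=1$ [N1, §4, Example 4].

Let $M$ be orientable and contain a non-separating closed connected surface $S$. Choose a knot $K$ meeting $S$ transversally once. Keep $S$ fixed, and carry a small Boy surface once around a thin tubular neighbourhood of $K$, starting in a ball disjoint from $S$. Perturb this to a generic loop of $S\sqcup\mathbb RP^2$. Then $d=0$ and $c=0$. Also $x=0$, because the double curves stay in a solid torus. Theorem A gives $q=\chi(\mathbb RP^2)\,[S]\cdot[K]=1$.

Finally, suppose that condition 3 fails. Then conditions 1 and 2 hold, $b=0$, and $\mu(\pi)$ is odd. Lemma 7, applied to a Heegaard surface, gives a loop of odd degree. By (3) it has $q=1$. ∎

### Proof of Theorem D

Orient $F$ and $M$. Throughout the regular homotopy class of $f$ we have $c=0$, and the subgroups $\Gamma_i$ are constant up to conjugacy. So Theorem C applies with $\tilde c=0$.

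Suppose first that $M$ is exceptional, and put $\mu=\mu(\pi)$. Then $\mu$ is odd if $r=0$, and $\mu\equiv2\pmod 4$ if $r$ is odd. For a subgroup $\Gamma$ of finite index, $\mu(\Gamma)$ is not divisible by 4, and it is even exactly when $\Gamma$ contains an element of order 2. Recall that $\mu$ divides $D(\Gamma)$. So the condition on $\Gamma_i$ in Theorem D is equivalent to
$$\Gamma_i\text{ has finite index and }D(\Gamma_i)/\mu\text{ is odd.}\tag{4}$$
Moreover, for exceptional $M$, Theorem C gives
$$q(h)\equiv n/\mu\pmod2\qquad\text{whenever }\mu\mid n.\tag{5}$$

*Sufficiency.* Suppose that $M$ is exceptional and (4) holds. Move $F_i$ as in Lemma 7, keep the other components fixed, and perturb to a generic loop. Its degree is $\pm D(\Gamma_i)$, so $q=1$ by (5).

*Necessity.* Now let $M$ be any orientable 3-manifold, and let $h$ be a loop in the class of $f$ with $q(h)=1$. By Theorem C, $M$ is closed and $4\nmid n$. By (N2), $M$ is not aspherical. Write $n=\sum n_i$, where $n_i$ is the degree on $F_i\times S^1$. Some $n_i$ is nonzero. Apply Lemma 5 to that component if its circle class is trivial, and Lemma 6 otherwise. In both cases $M$ has no aspherical summand, so $\pi$ is virtually free. Put $\mu=\mu(\pi)$.

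For each $i$ with $n_i\ne0$, put $\Lambda_i=h_*\pi_1(F_i\times S^1)$ and lift $h|_{F_i\times S^1}$ to the finite cover $M_{\Lambda_i}$. The circle class is central in $\Lambda_i$, and $H_2(\Lambda_i;\mathbb Z)=0$. By Lemma 5, the degree of the lift is divisible by $\mu(\Lambda_i)$. Hence
$$\mu\mid D(\Lambda_i)\mid n_i .\tag{6}$$

In particular $\mu\mid n$, so $4\nmid\mu$. Thus all spherical summands of $M$ are lens spaces of order not divisible by 4. Let $k$ be the number of summands $S^2\times S^1$. If $r=0$, Theorem C gives $q(h)=n(1+k)$, so $k$ is even. If $r>0$, then $n$ is even and Theorem C gives $q(h)=\frac n2r$, so $r$ is odd. In both cases $M$ is exceptional.

By (5), $n_i/\mu$ is odd for some $i$. If the circle class of this component is trivial in $\pi$, then $\Lambda_i=\Gamma_i$, and (4) follows from (6). Otherwise $M$ is a lens space by Lemma 6, since $S^2\times S^1$ and $\mathbb RP^3\#\mathbb RP^3$ are not exceptional. In that case $D(\Gamma)=|\pi|=\mu$ for every subgroup $\Gamma$, so (4) holds again. ∎
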